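\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\TV}{\mathbf{TV}}
\newcommand{\Ck}[1]{\mathscr{C}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nb}{\bar{\nu}_n}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1\,\vert\,#2\rangle}

\title[Sharp rates for $\beta$-ensembles without rigidity]{A short proof of the sharp total variation rate\\ for linear statistics of $\beta$-ensembles}
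\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angst, Herry, Malicet and Poly proved that linear statistics of a regular single-cut $\beta$-ensemble, with test functions of class $\Ck{14}$, are within $O(1/n)$ of a Gaussian in total variation and in every Wasserstein distance. Their proof rests on the rigidity theorem of Bourgade, Erd\H{o}s and Yau. We give a proof that uses only textbook results. Rigidity is replaced by a one-page argument, which applies the maximum principle to the characteristic polynomial and uses only the conditional law of one particle. The master operator is inverted by a single formula, valid on both sides of the edges. The proof gives the rate $1/n$ for all test functions of class $\Ck{5}$, and needs no semi-convexity of the potential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

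\subsection{Overview of the contribution}

Fix $\beta>0$ and a confining potential $V\colon\R\to\R$. The \emph{$\beta$-ensemble} with $n\ge2$ particles is the law on $\R^n$ given by
\[
\prob(\dd\lambda):=\frac1{Z_{n,\beta}}\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\prod_{i}\mathrm e^{-\beta nV(\lambda_i)}\,\dd\lambda ,
\]
whenever $Z_{n,\beta}<\infty$. Its \emph{equilibrium measure} $\mu_V$ is the probability measure minimizing
\[
\mathcal I_V(\mu):=\int V\,\dd\mu-\frac12\iint\log|x-y|\,\mu(\dd x)\mu(\dd y).
\]
The main theorem of Angst, Herry, Malicet and Poly \cite[Thm.~1.2]{AHMP} is a Central Limit Theorem (CLT) at speed $1/n$ for the \emph{linear statistics} $\sum_i\xi(\lambda_i)-n\int\xi\,\dd\mu_V$, with $\xi\in\Ck{14}$. It holds in total variation and, for vectors of statistics, in all $p$-Wasserstein distances. We give a short and self-contained proof, which yields a little more.
\begin{itemize}
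\item (Theorem~\ref{th:main}) The rate $1/n$ holds in the same distances for $\xi\in\Ck5$.
\item (Theorem~\ref{th:holder}) For $\xi\in\Ck{1,\gamma}$, the total variation distance is $O(n^{-\gamma/4}\log n)$.
\end{itemize}
The super-convergence theorem of \cite{AHMP} is a separate, qualitative result, which we do not treat.

\subsection{Motivations}

The CLT for linear statistics is due to Johansson \cite{Joh}. Lambert, Ledoux and Webb \cite{LLW} used Stein's method to obtain rates in the $2$-Wasserstein distance, at best $n^{-2/3+\varepsilon}$ for general potentials and test functions. They also showed that the exact order is $1/n$ when $\beta=2$ and $V=\xi=x^2$.

Stein's method reduces the CLT to an a priori bound on the fluctuations. Both \cite{LLW} and \cite{AHMP} draw this bound from the rigidity theorem of \cite{BEY}, which locates every particle on its optimal scale through a long multiscale analysis. That theorem is by far the hardest part of the complete argument. Our purpose is to show that the bound actually needed has an elementary proof.

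\subsection{Statement of the main results}

\subsubsection{Assumption and notations}
Write $\pair f\mu:=\int f\,\dd\mu$. On $I:=[-1,1]$, let $\mu_{sc}(\dd x):=\frac2\pi\sqrt{1-x^2}\,\dd x$ and $\rho(\dd x):=\dd x/(\pi\sqrt{1-x^2})$. For $x,y\in\R$, set
\[
f[x,y]:=\frac{f(x)-f(y)}{x-y}=\int_0^1f'(sx+(1-s)y)\,\dd s,\qquad Df(x):=\int f[x,y]\,\rho(\dd y).
\]
When $V$ is smooth and $\mu_V$ has support $I$, it is classical that $\mu_V=S\mu_{sc}$ with $S:=\frac12DV'$ \cite[Thm.~11.2.4]{PS}. Note that this defines $S$ on all of $\R$. Let
\[
u(z):=\int\log|z-y|\,\mu_V(\dd y),\qquad z\in\mathbb C.
\]
The Euler--Lagrange conditions say that, for a constant $C_V$, the function $\zeta:=V-u-C_V$ is nonnegative on $\R$ and vanishes on $I$.

\begin{assumption}\label{ass}
The potential satisfies the following conditions.
\begin{itemize}
\item (Smoothness) $V$ is six times continuously differentiable.
\item (Single-cut) The support of $\mu_V$ is $I$.
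\item (Regularity) $S>0$ on $I$.
\item (Confinement) $\zeta>0$ on $\R\setminus I$, and $\liminf_{|x|\to\infty}V(x)/\log|x|>1$.
\end{itemize}
\end{assumption}

Set $\nu_n:=\sum_i\delta_{\lambda_i}$, $\mu_n:=\nu_n/n$ and $\nb:=\nu_n-n\mu_V$. The limiting mean and covariance are
\begin{align}
m(f)&:=\Big(\frac1\beta-\frac12\Big)\Big[\frac{f(1)+f(-1)}2-\pair f\rho-\frac12\int\frac{S'}S\,Df\,\dd\mu_{sc}\Big],\label{eq:mean}\\
c(f,g)&:=\frac1{2\beta}\iint f[x,y]\,g[x,y]\,(1-xy)\,\rho(\dd x)\rho(\dd y).\label{eq:cov}
\end{align}
Given $\xi=(\xi_1,\dots,\xi_d)$, we put
\[
X:=(\pair{\xi_k}{\nb})_{k\le d},\qquad m:=(m(\xi_k))_{k\le d},\qquad C:=(c(\xi_k,\xi_l))_{k,l\le d},
\]
and $\sigma^2:=C$ when $d=1$. By \eqref{eq:cov}, $C$ is positive definite exactly when $1,\xi_1,\dots,\xi_d$ are linearly independent on $I$.

The space $\Ck r$ consists of the $r$ times continuously differentiable functions on $\R$ for which $\norm f_{\Ck r}:=\max_{j\le r}\norm{f^{(j)}}_\infty$ is finite, and $\norm\xi_{\Ck r}:=\sum_k\norm{\xi_k}_{\Ck r}$. The norm of $\Ck{1,\gamma}$ adds to $\norm f_{\Ck1}$ the $\gamma$-H\"older constant of $f'$. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\norm\cdot_{op}$ for the operator norm, and $\norm Y_p:=(\E|Y|^p)^{1/p}$. The distance $\W_p(Y,Y')$ is the infimum of $\norm{Y-Y'}_p$ over all couplings, and $\TV(Y,Y'):=\sup_B|\prob[Y\in B]-\prob[Y'\in B]|$. Throughout, $N$ is a standard Gaussian vector of $\R^d$, and $K$ is a constant that may change from line to line. It depends only on $V$, $\beta$ and $p$.

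\subsubsection{Quantitative CLT in total variation and Wasserstein distances}

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, let $1\le p<\infty$, and let $\xi_1,\dots,\xi_d\in\Ck5$ be such that $C$ is invertible. Then
\[
\W_p(X,m+C^{1/2}N)\le\frac Kn\Big(\norm\xi_{\Ck5}+\norm{C^{-1/2}}_{op}\norm\xi_{\Ck3}^2\Big).
\]
If $d=1$, then also
\[
\TV(X,m+\sigma N)\le\frac Kn\Big(\frac{\norm\xi_{\Ck5}}\sigma+\frac{\norm\xi_{\Ck3}^2}{\sigma^2}\Big).
\]
\end{theorem}

Since $\norm{C^{1/2}}_{op}\le K\norm\xi_{\Ck1}$, we have $1\le K\norm{C^{-1/2}}_{op}\norm\xi_{\Ck1}$. Moreover $\norm{C^{-1/2}}_{op}\le\norm{C^{1/2}}_{op}|C^{-1}|$. The two bounds are therefore at most
\[
K\norm{C^{1/2}}_{op}|C^{-1}|\,\frac{\norm\xi_{\Ck5}^2}n\qquad\text{and}\qquad\frac K{\sigma^2}\,\frac{\norm\xi_{\Ck5}^2}n.
\]
This implies \cite[Thm.~1.2]{AHMP}, where $\norm\xi_{\Ck5}^2$ is replaced by $\norm\xi_{\Ck{14}}+\norm\xi_{\Ck7}^2$ and the prefactors $A_\beta$, $a_\beta$ dominate the ones above. (The constants there also depend on $V$ and $\beta$, through rigidity.) It also upgrades to $1/n$ the rate $n^{-1+\alpha}$ of \cite[Thm.~1.1]{AHMP} for $\xi\in\Ck6$. The next result improves on the exponents $a<\gamma/(6+\gamma)$ of \cite[Thm.~1.3]{AHMP}.

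\begin{theorem}\label{th:holder}
Under Assumption~\ref{ass}, let $\gamma\in(0,1)$, and let $\xi\in\Ck{1,\gamma}$ be non-constant on $I$. Then
\[
\TV(X,m+\sigma N)\le K\,\frac{\norm\xi_{\Ck{1,\gamma}}^2}{\sigma^2}\,\frac{\log n}{n^{\gamma/4}}.
\]
\end{theorem}

\begin{remark}[The hypotheses]
Assumption~\ref{ass} asks for one derivative fewer than \cite{AHMP}, and for no semi-convexity. The confinement condition is the usual one \cite[(H1), (H3)]{BLS}, but it is not stated in this form in \cite{AHMP}. No generality is lost. We need it only to know that
\begin{equation}\label{eq:conf}
\prob\big[\max\nolimits_i|\lambda_i|>1+\delta\big]=O(n^{-k})\qquad\text{for all }\delta,k>0,
\end{equation}
and our proofs are unchanged if \eqref{eq:conf} is assumed instead. Property \eqref{eq:conf} is used in \cite{AHMP}, and it is necessary for their Theorem~1.2. Indeed, take a smooth $g\ge0$ that vanishes on $I$ and equals $1$ for $|x|\ge1+\delta$. The test functions $\sin$ and $\sin+\sqrt n\,g$ have the same $m$ and $C$, and their Wasserstein bound is $O(1)$ for both. Hence $\sqrt n\sum_ig(\lambda_i)$ is bounded in every $L^p$, which gives \eqref{eq:conf}.
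\end{remark}

\begin{remark}[The mean]
By Lemma~\ref{lem:inverse}, \eqref{eq:mean} is the mean used in the proofs of \cite{AHMP}. The formula displayed in their introduction has the opposite sign. The case $V=\xi=x^2$, where scaling gives $\E X=\frac1{2\beta}-\frac14$, confirms the sign in \eqref{eq:mean}.
\end{remark}

\subsection{Comparison with existing results}

\subsubsection{Stein's method}
We keep the general scheme of \cite{AHMP}: a Stein identity with a remainder, obtained from the master equation, followed by a Fourier splitting and a bootstrap. The last two devices appear earlier in \cite{BFG}. Our Wasserstein bound follows the interpolation argument of Ledoux, Nourdin and Peccati \cite{LNP}, with the remainder carried along.

The simplification lies in the inputs. The proof in \cite{AHMP} imports rigidity from \cite{BEY}, a quantitative law of large numbers and the limiting covariance from \cite{LLW}, and the inversion of the master operator from \cite{BLS}. None of these is used here. On $I$, our inverse is the classical one of Tricomi. In \cite{BLS} it is continued outside $I$ by a second expression, and the two must be matched at the edges. We check that the first expression remains valid outside $I$, so that regularity is immediate.

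\subsubsection{A priori bounds}
Other sources of a priori bounds are the local laws of \cite{BMP,Pei}, and the method of \cite{BG}, which improves an energy estimate of order $\sqrt{n\log n}$ through the hierarchy of loop equations. Dworaczek Guera, Lambert and Peilen \cite{DLP} recently combined the latter method with large deviations for the extreme particles and with Stein's method. They obtain Wasserstein rates at intermediate temperatures, for analytic potentials and sufficiently smooth test functions. Our Proposition~\ref{prop:lln} reaches the order $\log n$ directly, for $\Ck1$ functions. It needs no loop equation, no large deviation principle and no estimate of $Z_{n,\beta}$.

\subsubsection{Weighted polynomials}
The ingredients of that proposition have their own history. Lemma~\ref{lem:bernstein} is classical weighted potential theory; see \cite{ST}. Lemma~\ref{lem:one} is a form of Ameur's method of weighted Lagrange polynomials \cite{Ame}, which was applied to Gaussian $\beta$-ensembles in \cite{AMR}. Related confinement estimates are in \cite{Blo,Tho}. The principle that the zeros of a polynomial are very evenly distributed when its derivative at the zeros is not much smaller than its maximum is due to Blatt \cite{Bla} and Totik \cite{Tot}, following Erd\H{o}s and Tur\'an. See also \cite{Tao} for a recent local version. To our knowledge, these ideas have not been combined before as a substitute for rigidity in the CLT.

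\subsection{Outline of the proofs and plan of the paper}

Section~\ref{sec:stein} turns an approximate Stein identity into bounds in $\W_p$ and $\TV$. Section~\ref{sec:master} establishes such an identity for linear statistics, together with the a priori bound.

The idea of the a priori bound is as follows. Given the other particles, the density of $\lambda_i$ is a power of a weighted polynomial, so $\lambda_i$ is unlikely to lie where this polynomial is very small. It follows that, on a small circle around each particle, the weighted characteristic polynomial is within a power of $n$ of its maximum. Outside these circles its logarithm is superharmonic, so the same holds there. That logarithm is the potential of $\nb$, which is therefore constant up to $O(\log n)$.

In Section~\ref{sec:proofs}, one use of the Stein identity removes the logarithm, and a second one proves the theorems.

\section{Stein's method with a remainder}\label{sec:stein}

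\begin{theorem}\label{th:stein}
Let $p\ge2$. Let $Y$ be a bounded random vector of $\R^d$, and let $Z$ and $\tau$ be a random vector and a random $d\times d$ matrix in $L^p$. Assume that
\begin{equation}\label{eq:stein}
\E[(Y-Z)\varphi(Y)]=\E[\tau\nabla\varphi(Y)]
\end{equation}
for every continuously differentiable $\varphi\colon\R^d\to\R$. Then, for every positive definite matrix $C$,
\[
\W_p(Y,C^{1/2}N)\le\norm Z_p+\norm{N_1}_p\norm{C^{-1/2}}_{op}\norm{\tau-C}_p.
\]
If $d=1$ and $C=\sigma^2$, then
\[
\TV(Y,\sigma N)\le\frac{\sqrt{\pi/2}}\sigma\norm Z_1+\frac2{\sigma^2}\norm{\tau-\sigma^2}_1.
\]
\end{theorem}

\subsection{Reminders}
We use two standard facts.
\begin{enumerate}
\item[(i)] \cite[Thm.~3.3.1]{NP} For $d=1$ and continuous $h\colon\R\to[0,1]$, the equation $f'(x)-xf(x)=h(x)-\E h(N)$ has a continuously differentiable solution with $\norm f_\infty\le\sqrt{\pi/2}$ and $\norm{f'}_\infty\le2$.
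\item[(ii)] \cite[Thm.~8.3.1]{AGS} Let $1<p<\infty$, and let $(\pi_\theta)_{a\le\theta\le b}$ be a $\W_p$-continuous curve of laws on $\R^d$ with finite $p$-th moments. If $\partial_\theta\pi_\theta+\operatorname{div}(v_\theta\pi_\theta)=0$ in the sense of distributions, then $\W_p(\pi_a,\pi_b)\le\int_a^b\norm{v_\theta}_{L^p(\pi_\theta)}\,\dd\theta$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:stein}}
With $h$ and $f$ as in (i), identity \eqref{eq:stein} gives
\[
\E h(Y/\sigma)-\E h(N)=\E\big[(1-\tau/\sigma^2)f'(Y/\sigma)\big]-\E\big[(Z/\sigma)f(Y/\sigma)\big].
\]
The supremum over $h$ yields the total variation bound.

For the Wasserstein bound, take $N$ independent of $(Y,Z,\tau)$, and set $Y_\theta:=\cos\theta\,Y+\sin\theta\,C^{1/2}N$ for $0\le\theta\le\pi/2$. Let $\varphi$ be smooth and compactly supported. We apply \eqref{eq:stein} conditionally on $N$, and then Gaussian integration by parts with $M\in\{\tau,C\}$:
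\begin{align*}
\E[(Y-Z)\cdot\nabla\varphi(Y_\theta)]&=\cos\theta\,\E\sum\nolimits_{k,l}\tau_{kl}\,\partial_{kl}\varphi(Y_\theta),\\
\E[MC^{-1/2}N\cdot\nabla\varphi(Y_\theta)]&=\sin\theta\,\E\sum\nolimits_{k,l}M_{kl}\,\partial_{kl}\varphi(Y_\theta).
\end{align*}
Since $\partial_\theta Y_\theta=-\sin\theta\,Y+\cos\theta\,C^{1/2}N$, it follows that
\[
\frac{\dd}{\dd\theta}\E\varphi(Y_\theta)=\E[R_\theta\cdot\nabla\varphi(Y_\theta)],\qquad R_\theta:=-\sin\theta\,Z+\cos\theta\,(C-\tau)C^{-1/2}N.
\]
Thus (ii) applies with $v_\theta(Y_\theta)=\E[R_\theta\mid Y_\theta]$, and
\[
\W_p(Y,C^{1/2}N)\le\int_0^{\pi/2}\norm{R_\theta}_p\,\dd\theta\le\norm Z_p+\norm{(C-\tau)C^{-1/2}N}_p.
\]
For a deterministic matrix $M$, the triangle inequality in $L^{p/2}$ gives $\norm{MN}_p\le\norm{N_1}_p|M|$. We conclude by conditioning on $\tau$.\qed

\section{The master equation for linear statistics}\label{sec:master}

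Fix $\delta\in(0,\frac12)$ such that $S>0$ on $[-1-2\delta,1+2\delta]$. Fix also a smooth function $\chi$, supported in this interval and equal to $1$ on $J:=[-1-\delta,1+\delta]$. Let $\Omega$ be the event that all the particles lie in $J$.

\subsection{The master operator and its inverse}

The \emph{master operator} is
\[
\Theta_V\psi(x):=-V'(x)\psi(x)+\int\psi[x,y]\,\mu_V(\dd y).
\]

\begin{lemma}\label{lem:inverse}
For $\xi\in\Ck5$, let $\psi:=-\chi\,D\xi/(2S)$. Then $\psi$ is supported in $[-2,2]$, and
\begin{equation}\label{eq:inverse}
\Theta_V\psi=\xi-\pair\xi\rho\ \text{ on }J,\qquad\norm\psi_{\Ck r}\le K\norm\xi_{\Ck{r+1}}\ \text{ for }0\le r\le4.
\end{equation}
Moreover, for all $g\in\Ck1$,
\begin{equation}\label{eq:mc}
m(\xi)=\Big(\frac12-\frac1\beta\Big)\pair{\psi'}{\mu_V},\qquad c(\xi,g)=-\frac1\beta\pair{\psi g'}{\mu_V}.
\end{equation}
\end{lemma}

\begin{proof}
The integral form of $f[x,y]$ shows that $\norm{D\xi}_{\Ck r}\le\norm\xi_{\Ck{r+1}}$ and that $S$ has four continuous derivatives. This gives the bounds on $\psi$.

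Let $\Theta_{sc}f(x):=-2xf(x)+\int f[x,y]\,\mu_{sc}(\dd y)$, and let $T_k,U_k$ be the Chebyshev polynomials, with $U_{-1}=0$. By induction from their three-term recurrence, $DT_k=U_{k-1}$ and $\int U_k[x,y]\,\mu_{sc}(\dd y)=2U_{k-1}(x)$. Hence $\Theta_{sc}DT_k=-2xU_{k-1}+2U_{k-2}=-2T_k$ for $k\ge1$. Approximating by polynomials on compact intervals, we get
\begin{equation}\label{eq:sc}
\Theta_{sc}Df=-2\big(f-\pair f\rho\big)\quad\text{on all of }\R,
\end{equation}
for every twice continuously differentiable $f$. With $f=V'$, this shows that $\Theta_{sc}S+V'$ is constant. The constant is zero, because $\Theta_{sc}S(0)=\mathrm{p.v.}\int y^{-1}\mu_V(\dd y)=-u'(0)=-V'(0)$. The Leibniz rule $(S\psi)[x,y]=\psi(x)S[x,y]+\psi[x,y]S(y)$ now gives
\[
\Theta_{sc}(S\psi)=\Theta_V\psi\quad\text{on }\R.
\]
Since $S\psi=-\frac12D\xi$ on $J\supset I$, the identity in \eqref{eq:inverse} follows from \eqref{eq:sc}.

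For the mean, write $S\psi'=-\frac12(D\xi)'+\frac{S'}{2S}D\xi$ on $I$, and note that
\[
\tfrac12\pair{(D\xi)'}{\mu_{sc}}=\pair{xD\xi}\rho=\tfrac12\big(\xi(1)+\xi(-1)\big)-\pair\xi\rho.
\]
The first equality is an integration by parts. It suffices to check the second on $\xi=T_k$, where both sides equal $1$ for even $k\ge2$ and $0$ otherwise.

For the covariance, integrate by parts in $x$ in \eqref{eq:cov}, using
\[
\frac{1-xy}{(x-y)^2\sqrt{1-x^2}}=-\partial_x\frac{\sqrt{1-x^2}}{x-y}.
\]
This gives $4\beta\,c(\xi,g)=\pair{g'D\xi}{\mu_{sc}}+\pair{\xi'Dg}{\mu_{sc}}$. The two terms are equal, since $\pair{T_l'DT_k}{\mu_{sc}}=k\mathbf 1_{k=l}$, and the first is $-2\pair{\psi g'}{\mu_V}$.
\end{proof}

\subsection{The maximum principle and its consequences}

This subsection replaces the rigidity theorem.

\begin{lemma}\label{lem:bernstein}
There is $K_0\ge1$, depending only on $V$, with the following property. For every polynomial $P\ne0$ of degree at most $n$, the function $w:=|P|\mathrm e^{-nu}$ attains its maximum over $\mathbb C$ on $I$, and is Lipschitz on $\mathbb C$ with constant $K_0n\max w$.
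\end{lemma}

\begin{proof}
The function $\log w$ is subharmonic off $I$ and bounded above near infinity, so the first claim is the maximum principle.

Next, $u$ is Lipschitz. Indeed it is continuous, and if $x$ is the point of $I$ nearest to $z\notin I$, then $|x-y|\le|z-y|$ for $y\in I$. Since $|\int(z-y)^{-1}\mu_{sc}(\dd y)|=2|z-\sqrt{z^2-1}|\le2$, we get
\[
|\nabla u(z)|=\Big|\int\frac{S(x)+(S(y)-S(x))}{z-y}\,\mu_{sc}(\dd y)\Big|\le2\max_IS+\max_I|S'|=:L.
\]
Cauchy's estimate on the circle of radius $1/n$ around $z$ gives $|P'(z)|\le n\,\mathrm e^{nu(z)+L}\max w$. Hence $|\nabla w|\le(\mathrm e^L+L)\,n\max w$ almost everywhere.
\end{proof}

For $1\le i\le n$, define
\[
w_i(z):=\frac1{a_i}\,\mathrm e^{-nu(z)}\prod_{j\ne i}|z-\lambda_j|,\qquad\eta:=\min_iw_i(\lambda_i),
\]
where $a_i$ is chosen so that $\max w_i=1$. The function $w_i$ does not depend on $\lambda_i$, and $0<\eta\le1$ almost surely.

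\begin{lemma}\label{lem:one}
We have $\prob[\Omega^c]\le K\mathrm e^{-n/K}$, and $\prob[\Omega\cap\{\eta\le s\}]\le Kn^2s^\beta$ for all $s>0$.
\end{lemma}

\begin{proof}
Given the other particles, the density $q_i$ of $\lambda_i$ is proportional to $w_i^\beta\mathrm e^{-\beta n\zeta}$. By Lemma~\ref{lem:bernstein}, $w_i\ge\frac12$ on a subinterval of $I$ of length $1/(2K_0n)$, and $\zeta=0$ there. The normalizing integral is thus at least $1/(Kn)$, so
\[
q_i\le Kn\,w_i^\beta\,\mathrm e^{-\beta n\zeta}.
\]
Integrating over $J\cap\{w_i\le s\}$ and summing over $i$ gives the second bound. By the confinement condition, $\zeta(x)\ge K^{-1}\log(2+|x|)$ off $J$. Hence $\prob[\Omega^c]\le Kn^2\int_\R(2+|x|)^{-n/K}\dd x$. This gives the first bound for large $n$, and then for all $n$ after enlarging $K$.
\end{proof}

\begin{proposition}\label{prop:lln}
For $1\le p<\infty$ and $f\in\Ck1$, we have $\norm{\pair f\nb}_p\le K\norm f_{\Ck1}\log n$.
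\end{proposition}

\begin{proof}
It suffices to prove the deterministic inequality
\begin{equation}\label{eq:det}
|\pair f\nb|\le K\norm{f'}_\infty\log(n/\eta)\quad\text{on }\Omega.
\end{equation}
Indeed, Lemma~\ref{lem:one} gives $\norm{\mathbf 1_\Omega\log(n/\eta)}_p\le K\log n$, and on $\Omega^c$ the trivial bound $2n\norm f_\infty$ is enough.

\smallskip
\emph{The potential of $\nb$ is nearly constant.} Work on $\Omega$, and let
\[
w(z):=\mathrm e^{-nu(z)}\prod_j|z-\lambda_j|=a_i\,|z-\lambda_i|\,w_i(z),\qquad a:=\max w.
\]
The maximum is attained on $I$, so $a\le3a_i$ for every $i$. Put $r:=\eta/(2K_0n)$. By Lemma~\ref{lem:bernstein}, $w_i\ge\eta/2$ on the disc $|z-\lambda_i|\le r$. Therefore
\[
w(z)\ge\tfrac16\,a\eta\,|z-\lambda_i|\qquad\text{for }|z-\lambda_i|\le r.
\]
Outside these $n$ discs, $\log w$ is superharmonic, because $u$ is subharmonic. It is harmonic at infinity, because $\nb$ has mass zero. By the minimum principle, the bound $w\ge a\eta r/6$ extends from the boundary circles to the whole exterior. With $\Delta(z):=\min_i|z-\lambda_i|$, we conclude that
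\begin{equation}\label{eq:flat}
0\le\log a-\log w(z)\le K\log\frac n\eta+\log^+\frac1{\Delta(z)},\qquad z\in\mathbb C.
\end{equation}

\smallskip
\emph{From the potential to linear statistics.} Let $G(\theta):=\log a-\log w(2\cos\theta)$ on $[0,\pi]$. The set $\{\theta:\Delta(2\cos\theta)\le s\}$ has measure at most $Kn\sqrt s$. So the last term of \eqref{eq:flat} has $L^2(\dd\theta)$ norm at most $K\log n$, and $\norm G_{L^2}\le K\log(n/\eta)$.

Now $\log w(z)=\int\log|z-y|\,\nb(\dd y)$, and we have the classical expansion
\[
\log|2\cos\theta-y|=-\sum_{k\ge1}\frac2k\,T_k(y/2)\cos k\theta\quad\text{in }L^2(\dd\theta),\qquad|y|\le2.
\]
For $k\ge1$, the $k$-th cosine coefficient of $G$ is therefore $2b_k/k$, where $b_k:=\pair{T_k(\cdot/2)}\nb$. Expand $f(2\cos\theta)=\sum_kf_k\cos k\theta$. Parseval's identity gives $\sum_kk^2f_k^2\le8\norm{f'}_\infty^2$, so this series converges uniformly. Hence
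\[
|\pair f\nb|=\Big|\sum_{k\ge1}f_kb_k\Big|\le\Big(\sum_{k\ge1}k^2f_k^2\Big)^{1/2}\Big(\sum_{k\ge1}\frac{b_k^2}{k^2}\Big)^{1/2}\le K\norm{f'}_\infty\norm G_{L^2},
\]
which proves \eqref{eq:det}.
\end{proof}

\subsection{The master equation}

For $\xi\in\Ck5$ and $\psi$ as in Lemma~\ref{lem:inverse}, set
\begin{equation}\label{eq:Z}
\begin{split}
Q(\psi)&:=\iint\psi[x,y]\,\nb(\dd x)\nb(\dd y),\\
Z(\xi)&:=\pair{\xi-\Theta_V\psi}\nb+\frac1n\Big(\frac12-\frac1\beta\Big)\pair{\psi'}\nb-\frac{Q(\psi)}{2n}.
\end{split}
\end{equation}

\begin{theorem}\label{th:master}
Let $\Phi\colon\R^n\to\R$ be bounded, with a bounded continuous gradient. Then
\[
\E\Big[\big(\pair\xi\nb-m(\xi)-Z(\xi)\big)\Phi\Big]=-\frac1{\beta n}\,\E\sum_i\psi(\lambda_i)\,\partial_i\Phi.
\]
\end{theorem}

\begin{proof}
For small $t$, substitute $\lambda_i+t\psi(\lambda_i)$ for each $\lambda_i$ in the integral defining $\E\Phi$. The density is multiplied by
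\[
\prod_{i<j}\big(1+t\psi[\lambda_i,\lambda_j]\big)^\beta\prod_i\big(1+t\psi'(\lambda_i)\big)\,\mathrm e^{-\beta n(V(\lambda_i+t\psi(\lambda_i))-V(\lambda_i))},
\]
whose derivative in $t$ is bounded uniformly in $\lambda$. Differentiating at $t=0$ gives $\E[A\Phi]=-\E\sum_i\psi(\lambda_i)\partial_i\Phi$, where
\[
A:=\frac\beta2\iint\psi[x,y]\,\nu_n(\dd x)\nu_n(\dd y)+\Big(1-\frac\beta2\Big)\pair{\psi'}{\nu_n}-\beta n\pair{V'\psi}{\nu_n}.
\]
The same variation of $\mathcal I_V$ at its minimizer gives $\frac12\iint\psi[x,y]\,\mu_V(\dd x)\mu_V(\dd y)=\pair{V'\psi}{\mu_V}$. When we insert $\nu_n=n\mu_V+\nb$, the terms in $n^2$ thus cancel, and
\[
\frac A{\beta n}=\pair{\Theta_V\psi}\nb-\Big(\frac12-\frac1\beta\Big)\pair{\psi'}{\mu_n}+\frac{Q(\psi)}{2n}.
\]
By \eqref{eq:mc}, this equals $\pair\xi\nb-m(\xi)-Z(\xi)$.
\end{proof}

Let $\xi_1,\dots,\xi_d\in\Ck5$, with associated functions $\psi_1,\dots,\psi_d$. Taking $\Phi=\varphi(X-m)$ shows that the Stein identity \eqref{eq:stein} holds with
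\begin{equation}\label{eq:data}
Y=X-m,\qquad Z_k=Z(\xi_k),\qquad\tau_{kl}=-\frac1\beta\pair{\psi_k\xi_l'}{\mu_n}=C_{kl}-\frac{\pair{\psi_k\xi_l'}\nb}{\beta n}.
\end{equation}
The last equality is \eqref{eq:mc}. The matrix $C$ need not be invertible here.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

Let $e_t(x):=\mathrm e^{\mathrm itx}$. All error terms are controlled by the single quantity
\[
B_p:=1+\sup_{t\in\R}\frac{\norm{\pair{e_t}\nb}_p}{(1+|t|)^{6/5}},
\]
which is at most $K\log n$ by Proposition~\ref{prop:lln}.

\subsubsection{Splitting the remainder}
Let $k\in\{2,4\}$, let $g\in\Ck k$ be supported in $[-2,2]$, and write $g=\int\hat g(t)e_t\,\dd t$. The Cauchy--Schwarz inequality and Plancherel's identity give
\[
\int|\hat g(t)|\,(1+|t|)^{k-3/5}\,\dd t\le K\norm g_{\Ck k}.
\]
We have $\pair g\nb=\int\hat g(t)\pair{e_t}\nb\,\dd t$ and, when $k=4$,
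\[
Q(g)=\int_\R\int_0^1\mathrm it\,\hat g(t)\,\pair{e_{st}}\nb\,\pair{e_{(1-s)t}}\nb\,\dd s\,\dd t.
\]
Since $\frac65\le2-\frac35$ and $1+\frac{12}5=4-\frac35$, the inequalities of Minkowski and H\"older yield
\[
\norm{\pair g\nb}_p\le KB_p\norm g_{\Ck2},\qquad\norm{Q(g)}_p\le KB_{2p}^2\norm g_{\Ck4}.
\]
By \eqref{eq:inverse}, the first term of $Z(\xi_k)$ in \eqref{eq:Z} vanishes on $\Omega$ and is always at most $Kn\norm{\xi_k}_{\Ck2}$ in absolute value. By Lemma~\ref{lem:one}, its $L^p$ norm is at most $K\norm{\xi_k}_{\Ck2}/n$. The quantities in \eqref{eq:data} therefore satisfy
\begin{equation}\label{eq:errors}
\norm Z_p\le\frac{KB_{2p}^2}n\norm\xi_{\Ck5},\qquad\norm{\tau-C}_p\le\frac{KB_p}n\norm\xi_{\Ck3}^2.
\end{equation}

\subsubsection{Removing the logarithm}
\begin{lemma}\label{lem:B}
For every $1\le p<\infty$, we have $B_p\le K$.
\end{lemma}

\begin{proof}
We may assume that $p$ is an even integer. Fix $t$ and put $R:=1+|t|$. If $R\ge n^{1/5}$, Proposition~\ref{prop:lln} already gives $\norm{\pair{e_t}\nb}_p\le KR\log n\le KR^{6/5}$.

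If $R<n^{1/5}$, use \eqref{eq:data} with $d=1$ and $\xi$ the real or imaginary part of $e_t$. Then $|m|\le KR$ by \eqref{eq:mean}, and $|\tau|\le KR^2$ by \eqref{eq:inverse}. By \eqref{eq:errors},
\[
\norm Z_p\le KR^5\,\frac{\log^2n}n\le KR.
\]
Identity \eqref{eq:stein} with $\varphi(y)=y^{p-1}$ reads $\E Y^p=\E[ZY^{p-1}]+(p-1)\E[\tau Y^{p-2}]$. H\"older's inequality then gives $\norm Y_p^2\le KR\norm Y_p+KR^2$. Hence $\norm Y_p\le KR$, and $\norm{\pair\xi\nb}_p\le\norm Y_p+|m|\le KR$.
\end{proof}

\subsubsection{Completion of the proof}
Since $\W_p$ increases with $p$, we may take $p\ge2$. By \eqref{eq:errors} and Lemma~\ref{lem:B},
\begin{equation}\label{eq:final}
\norm Z_p\le\frac Kn\norm\xi_{\Ck5},\qquad\norm{\tau-C}_p\le\frac Kn\norm\xi_{\Ck3}^2.
\end{equation}
Theorem~\ref{th:stein}, applied to \eqref{eq:data}, gives both bounds of Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:holder}}

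By homogeneity we may assume $\norm\xi_{\Ck{1,\gamma}}=1$, so that $\sigma\le K$. Let $\xi_\varepsilon$ be a mollification of $\xi$ at scale $\varepsilon:=n^{-1/4}$. Then
\[
\norm{\xi-\xi_\varepsilon}_{\Ck1}\le K\varepsilon^\gamma,\qquad\norm{\xi_\varepsilon}_{\Ck5}+\norm{\xi_\varepsilon}_{\Ck3}^2\le K\varepsilon^{\gamma-4}=Kn\varepsilon^\gamma.
\]
Let $\psi_\varepsilon$, $\tau_\varepsilon$ and $\sigma_\varepsilon^2$ be the objects associated with $\xi_\varepsilon$. Apply Theorem~\ref{th:master} to $\xi_\varepsilon$ with $\Phi=\varphi(X-m)$, where $X$ and $m$ are still those of $\xi$. This gives \eqref{eq:stein} for $Y=X-m$, with
\[
Z=Z(\xi_\varepsilon)+\pair{\xi-\xi_\varepsilon}\nb-m(\xi-\xi_\varepsilon),\qquad\tau=-\frac1\beta\pair{\psi_\varepsilon\xi'}{\mu_n}.
\]
By \eqref{eq:final}, Proposition~\ref{prop:lln} and \eqref{eq:mean}, we have $\norm Z_1\le K\varepsilon^\gamma\log n$. Moreover, $|\tau-\tau_\varepsilon|$, $\norm{\tau_\varepsilon-\sigma_\varepsilon^2}_1$ and $|\sigma_\varepsilon^2-\sigma^2|$ are all at most $K\varepsilon^\gamma$, by \eqref{eq:inverse}, \eqref{eq:final} and \eqref{eq:cov} respectively. Theorem~\ref{th:stein} concludes the proof.\qed

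\end{document}
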